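\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{A short proof of the Schatten norm bound\\ for sparse random simplicial complexes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be the centered and normalized adjacency matrix of the Linial--Meshulam complex $X(d,n,p)$, or its analogue with arbitrary bounded i.i.d.\ weights on the $d$-cells. The main theorem of Leibzirer and Rosenthal \cite{LR22} bounds the Schatten norms of $H$ with the sharp leading constant $2\sqrt d$. We give a short, self-contained proof of this theorem, with explicit constants and a smaller error term. The proof counts no walks. It estimates the quadratic form of $H$ on random vectors of low polynomial degree, using one weighted Cauchy--Schwarz inequality. We also show that the same bound for the unsigned matrix holds if and only if $d\le2$.
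\end{abstract}

\section{Introduction}

Let $A$ be the adjacency matrix of the Erd\H{o}s--R\'enyi graph $G(n,p)$, and put $q=p(1-p)$. The estimate
\begin{equation}\label{eq:ER}
\E\big[\|A-\E[A]\|_2\big]\le(2+o(1))\sqrt{nq}
\end{equation}
goes back to \cite{FK81,Vu07}, whose enumeration of closed walks covers the range $nq\gg\log^4n$. It was extended to the optimal range $nq\gg\log n$ in \cite{BBK20} and \cite{LHY18}. The latter work builds on the moment comparison method of \cite{BvH16}.

In higher dimension, the role of $G(n,p)$ is played by the Linial--Meshulam complex $X(d,n,p)$ of \cite{LM06,MW09}. It contains every subset of $\{1,\dots,n\}$ of size at most $d$, and every subset of size $d+1$ independently with probability $p$. Its adjacency matrix is indexed by the $(d-1)$-cells. Each $d$-cell governs $d(d+1)$ entries, so the entries are dependent when $d\ge2$. Gundert and Wagner \cite{GW16} confined the spectrum for $nq\gg\log n$, without the sharp constant. Knowles and Rosenthal \cite{KR17} obtained the constant $2\sqrt d$, which replaces the $2$ in \eqref{eq:ER}, for $nq\gg\log^4n$. Leibzirer and Rosenthal reached the same constant for $nq\gg\log n$ through a nonasymptotic bound on Schatten norms \cite[Theorem 2.1]{LR22}, valid for a matrix $H$ with general bounded weights.

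The purpose of this paper is to give a simple proof of that bound. The argument in \cite{LR22} expands a trace into closed words, reduces the graph of each word to a tree, and prunes the tree by an induction based on H\"older's inequality. It then compares the outcome with the moments of a smaller, unsigned matrix, whose norm is estimated using the walk count of \cite{KR17} and Talagrand's inequality. Our proof uses none of these steps and no outside theorem, and is contained in Sections \ref{sec:cells} and \ref{sec:main}. It also closes a gap, because the estimate used in \cite{LR22} for the unsigned matrix fails when $d\ge3$ (see the remark after Proposition \ref{prop:unsigned}).

Our starting point is to let the random matrix act by multiplication on vector-valued polynomials of low degree. This idea is not new. The closest work is that of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite[Theorem 1.5]{BKNPW26}. They combine it with the commutation relations of creation and annihilation operators to bound Gaussian series $\sum_ig_iA_i$, with leading term $2\|\sum_iA_i^2\|_2^{1/2}$, and they announce Bernstein-type inequalities for a later paper. Heidary \cite{Hei26} uses a related operator model for sparse subspace embeddings. The underlying splitting of a multiplication operator into raising, lowering and diagonal parts is classical in quantum probability \cite{HO07}. The Gaussian result does not cover $H$. Transferring it by the universality principle of \cite{BvH24} costs a term linear in $k$ for the $2k$-Schatten norm, whereas the bound of \cite{LR22}, and the range $nq\gg\log n$, require $\sqrt k$.

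Two observations make the method work directly for $H$. Decompose a random vector of degree $k$ according to the set $S$ of $d$-cells on which each component depends, so that $|S|\le k$. First, a component interacts with itself only through the cells of $S$. These occupy at most $d(d+1)k$ entries of $H$, so the Frobenius norm already gives the required $\sqrt k$. Second, the interaction between $S$ and $S\cup\{\tau\}$ can be bounded by the Cauchy--Schwarz inequality, as in the Schur test, with the degrees of the $(d-1)$-cells in $S\cup\{\tau\}$ as weights. This gives the constant $2\sqrt d$ without any commutation relation.

\section{Preliminaries and results}

Let $d\ge1$ and $n\ge d+1$. Write $K^j$ for the set of $j$-cells of the complete complex, that is, the subsets of $\{1,\dots,n\}$ of size $j+1$. Set $N=\binom nd$, and index the coordinates of $\R^N$ by $K^{d-1}$. We orient every cell by the increasing order of its vertices. Another choice would conjugate the matrices below by a diagonal matrix of signs, which changes none of their norms.

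The boundary of $\tau=\{v_0<\dots<v_d\}\in K^d$ is the vector $u_\tau\in\R^N$ with $u_\tau(\tau\setminus\{v_i\})=(-1)^i$ and all other coordinates zero. Let $I_\tau$ be the coordinate projection onto the $d+1$ faces of $\tau$. The signed adjacency matrix of the single cell $\tau$ is
\[
A_\tau:=I_\tau-u_\tau u_\tau^{\mathsf T}.
\]
Its $(\sigma,\sigma')$ entry vanishes unless $\sigma\cup\sigma'=\tau$. In that case it is $1$ if some orientation of $\tau$ induces $\sigma$ and the reverse of $\sigma'$, and it is $-1$ otherwise. This is the sign convention of \cite{KR17,LR22}.

Let $Z$ be a bounded random variable of positive variance, whose law may depend on $n$, and let $(Z_\tau)_{\tau\in K^d}$ be independent copies of $Z$. Define
\[
\xi_\tau:=\frac{Z_\tau-\E[Z]}{\sqrt{\Var(Z)}},\qquad
\kappa:=\|\xi_\tau\|_\infty\ge1,\qquad
B:=\sum_{\tau\in K^d}\xi_\tau A_\tau,\qquad
H:=\frac{B}{\sqrt n}.
\]
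If $Z$ is Bernoulli$(p)$, then $H=(nq)^{-1/2}(A-\E[A])$, where $A$ is the adjacency matrix of $X(d,n,p)$. Since $H$ is symmetric, its Schatten norms satisfy $\|H\|_{S_{2k}}^{2k}=\mathrm{Tr}(H^{2k})$.

The bound of \cite{LR22} is expressed through the parameters
\[
\theta_k:=\sqrt{\frac{n-d}{n}}\,N^{\frac1{2k}},\qquad
\theta_k^*:=\frac{\kappa}{\sqrt n}\,\big(Nd(n-d)\big)^{\frac1{2k}}
\]
and the function
\[
\Phi(x,y):=\sqrt[2k]{d!\,d}\cdot y\,s^{\frac{d-1}{k}}\Big(2\sqrt d\,s+C_d\,s^{2/3}(\log s)^{2/3}+c_d\sqrt k\Big),
\qquad s:=\frac xy+2\sqrt k .
\]
Namely, \cite[Theorem 2.1]{LR22} asserts that $\E[\|H\|_{S_{2k}}^{2k}]^{1/2k}\le\Phi(\theta_k,\theta_k^*)$ for all $n\ge d+1$ and $k\ge d$, with positive constants $C_d,c_d$ that depend only on $d$. We prove it in the following stronger form.

\begin{thm}\label{thm:main}
For all integers $d\ge1$, $n\ge d+1$ and $k\ge1$,
\begin{equation}\label{eq:main}
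\sqrt[2k]{\E\big[\|H\|_{S_{2k}}^{2k}\big]}\le N^{\frac1{2k}}\bigg(2\sqrt{\frac{d(n-d)}{n}}+3\kappa\sqrt{\frac{d(d+1)k}{n}}\bigg).
\end{equation}
In particular, with $c_d=3\sqrt{d(d+1)}$ and any $C_d\ge0$,
\begin{equation}\label{eq:Phi}
\sqrt[2k]{\E\big[\|H\|_{S_{2k}}^{2k}\big]}\le2\sqrt d\,\theta_k+c_d\sqrt k\,\theta_k^*\le\Phi(\theta_k,\theta_k^*).
\end{equation}
\end{thm}

As in \cite{LR22}, upper bounds on the operator norm follow. When $\|Z-\E[Z]\|_\infty$ is bounded uniformly in $n$, the hypothesis below is implied by $n\Var(Z)\gg\log n$.

\begin{cor}\label{cor:norm}
Fix $d$ and assume that $n\gg\kappa^2\log n$. Then $\limsup_{n\to\infty}\E[\|H\|_2]\le2\sqrt d$. Moreover, for every $\varepsilon>0$ and all large $n$,
\[
\mathbb P\big(\|H\|_2\ge2\sqrt d+\varepsilon\big)\le\exp\Big(-\frac{n\varepsilon^2}{32d(d+1)\kappa^2}\Big).
\]
\end{cor}

The semicircle law \cite[Theorem 3.1]{KR17} shows that the constant $2\sqrt d$ cannot be lowered.

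A remark in \cite{LR22} extends the results there to the unsigned matrix $\tilde H=n^{-1/2}\sum_\tau\xi_\tau\tilde A_\tau$, where $\tilde A_\tau$ is the entrywise absolute value of $A_\tau$. For $d=1$ we have $\tilde H=H$. For $d\ge2$, the next result gives the correct leading constant. It is not used in the proof of Theorem \ref{thm:main}.

\begin{prop}[Unsigned matrix]\label{prop:unsigned}
Let $d\ge2$ and $\rho_d:=\sqrt{d^3/(d-1)}$.
\begin{enumerate}
\item For all $n\ge d+1$ and $k\ge1$,
\[
\sqrt[2k]{\E\big[\|\tilde H\|_{S_{2k}}^{2k}\big]}\le\rho_d\,\theta_k+(2d+3)\sqrt{d(d+1)k}\;\theta_k^* .
\]
\item If $Z$ is Bernoulli$(p)$ with $0<p\le\frac12$, and $k=k(n)\to\infty$, then
\[
\liminf_{n\to\infty}\sqrt[2k]{\E\big[\|\tilde H\|_2^{2k}\big]}\ge\rho_d .
\]
\end{enumerate}
\end{prop}

\begin{rem*}
We have $\rho_d^2-4d=d(d-2)^2/(d-1)$. For fixed $Z$ and $k=\lceil\sqrt n\rceil$ we also have $\Phi(\theta_k,\theta_k^*)\to2\sqrt d$. Hence the bound by $\Phi$ extends to $\tilde H$ exactly when $d\le2$. For the same $k$ and fixed $p$, Propositions 3.1 and 3.2 of \cite{LR22} would together give $\E[\|\tilde H\|_2^{2k}]^{1/2k}\le2\sqrt d+o(1)$. That step of the original proof therefore fails for $d\ge3$.\footnote{Our comments and numbering refer to the arXiv version of \cite{LR22}. We have not compared it with the journal version.} For $d\ge5$ this can be seen at once: applying $\tilde H$ to the all-ones vector gives $\E[\|\tilde H\|_2^2]\ge d^2(n-d)/n$, and $d^2>4d$.
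\end{rem*}

\paragraph{Conventions.} The letters $\sigma$ and $\tau$ range over $K^{d-1}$ and $K^d$ respectively, and $S,T$ range over subsets of $K^d$. We write $|x|$ and $\langle x,y\rangle$ for the Euclidean norm and inner product, $(e_\sigma)$ for the standard basis of $\R^N$, and $\|\cdot\|_2$ for the operator norm. For a random vector $f$ we put $\|f\|^2:=\E[|f|^2]$.

\section{Norm bounds for the matrices $A_\tau$}\label{sec:cells}

We need three deterministic estimates.

\begin{lem}\label{lem:cells}
For all $S\subseteq K^d$, $\sigma\in K^{d-1}$, $x\in\R^N$ and real numbers $(t_\tau)$,
\begin{align}
\Big\|\sum_{\tau\in S}t_\tau A_\tau\Big\|_2^2&\le d(d+1)\sum_{\tau\in S}t_\tau^2,\label{eq:frob}\\
\sum_\tau(A_\tau x)(\sigma)^2&\le d\,|x|^2,\label{eq:row}\\
\sum_\tau|A_\tau x|^2&\le d(n-1)\,|x|^2.\label{eq:var}
\end{align}
\end{lem}

\begin{proof}
Each $A_\tau$ has $d(d+1)$ nonzero entries, all equal to $\pm1$, and distinct cells occupy disjoint sets of positions. So the right side of \eqref{eq:frob} is the squared Frobenius norm of the matrix on the left.

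For \eqref{eq:row}, sum over $\tau$ the Cauchy--Schwarz bound $(A_\tau x)(\sigma)^2\le d\sum_{\sigma':\,\sigma\cup\sigma'=\tau}x(\sigma')^2$.

Finally, $|u_\tau|^2=d+1$ gives $|A_\tau x|^2=|I_\tau x|^2+(d-1)\langle u_\tau,x\rangle^2$, and clearly $\sum_\tau|I_\tau x|^2=(n-d)|x|^2$. View $x$ as an element of $\bigwedge^d\R^n$, and let $w=(1,\dots,1)\in\R^n$. The numbers $\langle u_\tau,x\rangle$ are the coordinates of $w\wedge x$. Computing in an orthonormal basis that contains $w/\sqrt n$, we see that $|w\wedge x|^2\le n|x|^2$. Since $(n-d)+(d-1)n=d(n-1)$, this proves \eqref{eq:var}.
\end{proof}

\section{Bounding the Schatten norms of $H$}\label{sec:main}

\subsection{Bounding the quadratic form of $B$ in low degree}

Let $\mathcal P_k$ be the space of random vectors in $\R^N$ whose coordinates are polynomials of degree at most $k$ in the variables $(\xi_\tau)$. We recall the Hoeffding decomposition \cite{Hoe48,ES81} of $f\in\mathcal P_k$. Let $\E_\tau$ denote integration over $\xi_\tau$ alone. By independence, these operators are commuting orthogonal projections in $L^2$. Hence the components
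\[
f_S:=\prod_{\tau\in S}(1-\E_\tau)\prod_{\tau\notin S}\E_\tau\,f
\qquad\text{satisfy}\qquad
f=\sum_Sf_S,\qquad\|f\|^2=\sum_S\|f_S\|^2 .
\]
The component $f_S$ depends only on $(\xi_\tau)_{\tau\in S}$, and $\E_\tau f_S=0$ for $\tau\in S$. If $|S|>k$, then every monomial of $f$ misses a variable indexed by $S$, so $f_S=0$.

\begin{prop}\label{prop:form}
Every $f\in\mathcal P_k$ satisfies $|\E\langle f,Bf\rangle|\le\Lambda\|f\|^2$, where
\[
\Lambda:=2\sqrt{d(n-d)+d(d+1)k}+\kappa\sqrt{d(d+1)k}.
\]
\end{prop}

\begin{proof}
Expand $\E\langle f,Bf\rangle$ into the terms $\E\langle f_T,\xi_\tau A_\tau f_S\rangle$. If a cell $\tau'\ne\tau$ belongs to exactly one of $S$ and $T$, the term vanishes on integrating over $\xi_{\tau'}$. If $\tau\notin S\cup T$, it vanishes on integrating over $\xi_\tau$. In the remaining terms, either $\tau\in S=T$, or $S$ and $T$ differ exactly in $\tau$. As $A_\tau$ is symmetric,
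\begin{equation}\label{eq:split}
\E\langle f,Bf\rangle=\sum_{|S|\le k}\E\Big\langle f_S,\Big(\sum_{\tau\in S}\xi_\tau A_\tau\Big)f_S\Big\rangle+2R,
\qquad
R:=\sum_{|S|<k}\sum_{\tau\notin S}\E\big\langle f_{S\cup\{\tau\}},\xi_\tau A_\tau f_S\big\rangle .
\end{equation}
By \eqref{eq:frob}, the first sum is at most $\kappa\sqrt{d(d+1)k}\,\|f\|^2$ in absolute value.

Written in coordinates, $R$ is a sum over the triples $(S,\tau,\sigma)$ with $|S|<k$, $\tau\notin S$ and $\sigma\subset\tau$. Let $\deg_S(\sigma)$ be the number of cells of $S$ that contain $\sigma$, and give each triple the weight $\deg_{S\cup\{\tau\}}(\sigma)=1+\deg_S(\sigma)$. Since $\xi_\tau$ is independent of $f_S$ and $\E[\xi_\tau^2]=1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
R^2\le\bigg(\sum_{(S,\tau,\sigma)}\frac{\E\big[f_{S\cup\{\tau\}}(\sigma)^2\big]}{\deg_{S\cup\{\tau\}}(\sigma)}\bigg)
\bigg(\sum_{(S,\tau,\sigma)}\big(1+\deg_S(\sigma)\big)\,\E\big[(A_\tau f_S)(\sigma)^2\big]\bigg).
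\end{equation}
A pair $(T,\sigma)$ with $|T|\le k$ arises as $(S\cup\{\tau\},\sigma)$ from exactly $\deg_T(\sigma)$ triples. So the first factor is at most $\sum_T\|f_T\|^2=\|f\|^2$.

In the second factor, fix $S$ and extend the sum to all $\tau$ and $\sigma$. Apply \eqref{eq:var} to the part with weight $1$, and \eqref{eq:row} to the part with weight $\deg_S(\sigma)$. Since $\sum_\sigma\deg_S(\sigma)=(d+1)|S|\le(d+1)(k-1)$, the contribution of $S$ is at most
\[
\big(d(n-1)+d(d+1)(k-1)\big)\|f_S\|^2\le\big(d(n-d)+d(d+1)k\big)\|f_S\|^2 .
\]
Summing over $S$, we obtain $|R|\le\sqrt{d(n-d)+d(d+1)k}\,\|f\|^2$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:iterate}

The bilinear form $\E\langle g,Bf\rangle$ is symmetric. By polarization, Proposition \ref{prop:form} implies that $|\E\langle g,Bf\rangle|\le\Lambda\|f\|\|g\|$ for all $f,g\in\mathcal P_k$. For $1\le j\le k$, take $f=B^{j-1}e_\sigma$ and $g=B^je_\sigma$ to get $\|B^je_\sigma\|\le\Lambda\|B^{j-1}e_\sigma\|$. Therefore
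\[
\E\big[\mathrm{Tr}(B^{2k})\big]=\sum_\sigma\|B^ke_\sigma\|^2\le N\Lambda^{2k}.
\]
Since $\kappa\ge1$, we have $\Lambda\le2\sqrt{d(n-d)}+3\kappa\sqrt{d(d+1)k}$, and \eqref{eq:main} follows.

The first inequality in \eqref{eq:Phi} holds because $\theta_k^*\ge\kappa N^{1/2k}/\sqrt n$. For the second, note that $s\ge2$ and $ys\ge x$ in the definition of $\Phi$, so that $\Phi(x,y)\ge2\sqrt d\,x+c_d\sqrt k\,y$.\hfill\qed

\section{The asymptotic behavior of the norms of $H$ and $\tilde H$}

\subsection{Proof of Corollary \ref{cor:norm}}

Choose integers $k=k(n)$ with $\log n\ll k\ll n/\kappa^2$. The right side of \eqref{eq:main} then tends to $2\sqrt d$, and the left side is at least $\E[\|H\|_2]$ by Jensen's inequality. This proves the first claim.

For the second we use \cite[Theorem 6.10]{BLM13}: if $F$ is a convex $L$-Lipschitz function of independent random variables with values in $[0,1]$, then $\mathbb P(F>\E[F]+t)\le e^{-t^2/(2L^2)}$ for all $t>0$. By \eqref{eq:frob}, $\|H\|_2$ is such a function of the variables $(1+\xi_\tau/\kappa)/2$, with $L^2=4\kappa^2d(d+1)/n$. Take $t=\varepsilon/2$, and take $n$ so large that $\E[\|H\|_2]<2\sqrt d+\varepsilon/2$.\hfill\qed

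\subsection{Proof of Proposition \ref{prop:unsigned}}

\emph{Part (1).} The estimates \eqref{eq:frob} and \eqref{eq:row} do not involve the signs, so only \eqref{eq:var} needs a substitute. The matrix $J=\sum_\tau\tilde A_\tau$ is the adjacency matrix of a $d(n-d)$-regular graph. It equals $D^{\mathsf T}D-dI$, where $D$ is the $K^{d-2}\times K^{d-1}$ inclusion matrix. Let $P$ be the orthogonal projection onto the range of $D^{\mathsf T}$. Then $J$ commutes with $P$ and acts as $-d$ on $\ker P$, so $J\preceq d(n-d)P$. Since $\tilde A_\tau^2=dI_\tau+(d-1)\tilde A_\tau$, we get
\begin{equation}\label{eq:uvar}
\sum_\tau|\tilde A_\tau x|^2\le d(n-d)\big(|x|^2+(d-1)|Px|^2\big).
\end{equation}
By symmetry under permutations of the vertices, the diagonal entries of $P$ are equal. Hence $|Pe_\sigma|^2=\mathrm{rank}(P)/N\le d/(n-d+1)$. As $\tilde A_\tau x$ has at most $d+1$ nonzero coordinates, it follows that
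\begin{equation}\label{eq:small}
\sum_\tau|P\tilde A_\tau x|^2\le\frac{d(d+1)}{n-d+1}\sum_\tau|\tilde A_\tau x|^2\le d^3(d+1)|x|^2 .
\end{equation}

Now repeat the proof of Proposition \ref{prop:form} for $\tilde A_\tau$, with $\|f\|=1$ and $t:=\sum_S\|Pf_S\|^2$. Write $R=R_1+R_2$ by splitting $f_{S\cup\{\tau\}}$ in \eqref{eq:split} into $(I-P)f_{S\cup\{\tau\}}$ and $Pf_{S\cup\{\tau\}}$. The weighted inequality \eqref{eq:CS}, with \eqref{eq:uvar} in place of \eqref{eq:var}, gives
\[
R_1^2\le(1-t)\Big(d(n-d)\big(1+(d-1)t\big)+d(d+1)k\Big)\le\tfrac14\rho_d^2(n-d)+d(d+1)k,
\]
because $(1-t)(1+(d-1)t)\le d^2/(4(d-1))$. The unweighted Cauchy--Schwarz inequality and \eqref{eq:small} give
\[
R_2^2\le\Big(\sum_T|T|\,\|f_T\|^2\Big)\Big(\sum_{S,\tau}\|P\tilde A_\tau f_S\|^2\Big)\le k\,d^3(d+1).
\]
Thus Proposition \ref{prop:form} holds for $\sqrt n\tilde H$ with $\Lambda=\rho_d\sqrt{n-d}+(2d+3)\kappa\sqrt{d(d+1)k}$. We conclude as in Section \ref{sec:iterate}.

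\medskip\noindent
\emph{Part (2).} Fix $m$, let $n>d+m$, and let $\one\in\R^N$ be the all-ones vector. The quantity $n^m\E\langle\one,\tilde H^{2m}\one\rangle$ is the sum of $\E[\prod_i\xi_{\sigma_{i-1}\cup\sigma_i}]$ over all walks $\sigma_0,\dots,\sigma_{2m}$ with $\sigma_{i-1}\cup\sigma_i\in K^d$. Since $p\le\frac12$, all moments of $\xi_\tau$ are nonnegative, and hence so are all terms.

Given $\sigma_0$ and a Dyck path of length $2m$, construct walks by the following rules.
\begin{itemize}
\item At an up step, replace one vertex of the current cell by a vertex not seen before. There are at least $d(n-d-m)$ choices.
\item At a down step that ends at positive height, reverse the matching up step.
\item At a down step that ends at height zero, move to any of the other $d$ faces of the $d$-cell crossed by the matching up step.
\end{itemize}
These walks are distinct. Each crosses $m$ different $d$-cells twice, and so contributes $1$. Let $a_m$ be the sum of $d^{\,r}$ over Dyck paths of length $2m$, where $r$ is the number of returns to zero. Then
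\[
\E\big[\|\tilde H\|_2^{2m}\big]\ge N^{-1}\,\E\langle\one,\tilde H^{2m}\one\rangle\ge\Big(\frac{d(n-d-m)}{n}\Big)^ma_m .
\]
By Jensen's inequality, the limit inferior in part (2) is at least $\sqrt d\,a_m^{1/2m}$ for every $m$. Decomposing Dyck paths into excursions gives
\[
\sum_{m\ge0}a_mz^m=\Big(1-\tfrac d2\big(1-\sqrt{1-4z}\big)\Big)^{-1},
\]
which tends to infinity as $z\uparrow(d-1)/d^2$. Hence $\limsup_ma_m^{1/m}\ge d^2/(d-1)$, and the claim follows.\hfill\qed

\section{Discussion and open questions}

\begin{itemize}
\item The proof of \eqref{eq:main} does not require the $\xi_\tau$ to be identically distributed. It applies to any independent centered variables with $\E[\xi_\tau^2]\le1$ and $|\xi_\tau|\le\kappa$, where $\kappa\ge1$.
\item The case of a growing dimension $d=d(n)$ is raised in \cite[Section 6]{LR22}. Choosing $d\log n\ll k\ll n/(d\kappa^2)$ in \eqref{eq:main} gives $\E[\|H\|_2]\le(2+o(1))\sqrt d$ whenever $n\gg d^2\kappa^2\log n$. How much can the factor $d^2$ be reduced?
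\item Proposition \ref{prop:unsigned} shows that the orientation signs affect the norm to leading order once $d\ge3$. A similar transition, for the vertex adjacency matrix of a random hypergraph, appears in \cite{MPT24}. It would be interesting to locate all the eigenvalues of $\tilde H$ outside $[-2\sqrt d,2\sqrt d]$.
\end{itemize}

\end{document}
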